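\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\EE}{\mathbb E}

\title{An Explicit Linear Upper Bound for the Erd\H{o}s--Lov\'asz Cover Number Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Lov\'asz asked for the least size $g(r)$ of an intersecting
family of $r$-sets that cannot be covered by fewer than $r$ points.  Kahn
proved that $g(r)=O(r)$, with a large unspecified constant.  We give a short
construction, from three Kirkman triple systems and three bipartite expanders,
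which shows that $g(r)\le 26.4r+O(1)$.  Together with Sivashankar's lower
bound, this determines $g(r)$ for large $r$ to within a factor of $9$.  We then
prove that expansion cannot be avoided: in intersecting families with at most
$cr$ edges and cover number asymptotically above $cr/(c+1)$, the pairs of edges
with linear-sized intersection must contain bounded-degree small-set expanders.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{cover number} $\tau(\cH)$ of a hypergraph $\cH$ is the size of a
smallest vertex set that has a vertex in each edge.  If $\cH$ is
\emph{intersecting}, that is, has no two disjoint edges, then each edge is such
a set.  An $r$-uniform intersecting hypergraph therefore has $\tau(\cH)\le r$,
and $g(r)$ denotes the smallest number of edges with which equality can be
attained.

Erd\H{o}s and Lov\'asz~\cite{EL} introduced this function in 1975.  They showed
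that $g(r)\ge 8r/3-3$, and that $g(r)=O(r^{3/2}\log r)$ when there is a
projective plane of order $r-1$.  Whether $g(r)$ is linear became a \$500
problem of Erd\H{o}s.  Kahn reduced the upper bound to $O(r\log r)$ under the
same assumption~\cite{KahnI}, and then proved $g(r)=O(r)$ for all
$r$~\cite{KahnII}.  What remains is the constant.  Exact values are known up to
$g(5)=13$; see Bar\'at~\cite{Barat}.  Recently Sivashankar~\cite{Siv} showed
that
\[
  g(r)\ge\left(\frac{41-\sqrt{19}}{12}-o(1)\right)r\approx 3.053r,
\]
so that $3r$, the value singled out by Erd\H{o}s, is too small.

On the upper-bound side there has been no number to compare this with.  Kahn's
constant grows with the order of a fixed, sufficiently large projective plane,
and to our knowledge no numerical value for it has been published.  His theorem
is still applied with an unspecified constant, for example in~\cite{WWY}.  Our
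main result is a new and short proof of linearity which brings the two bounds
within one order of magnitude.

\begin{theorem}\label{thm:main}
We have
\[
  g(r)\le \frac{132}{5}\,r+O(1).
\]
In particular, $g(r)<27r$ for all sufficiently large $r$.
\end{theorem}

The ratio between the upper and lower bounds is now less than $9$.  We do not
determine the optimal constant, and we do not prove that $g(r)/r$ converges.

Both Kahn's construction and ours use expanders, and our second result says
that every construction must.  For an $r$-uniform hypergraph $\cH$, let
$\Gamma_\delta(\cH)$ be the graph on $E(\cH)$ in which $E$ and $F$ are adjacent
if $|E\cap F|\ge\delta r$.  Call a nonempty graph \emph{$\delta$-expanding up to
size $s$} if its maximum degree is at most $\delta^{-2}$ and every set $S$ of at
most $s$ vertices has at least $\delta|S|$ neighbours outside $S$.

\begin{theorem}\label{thm:inverse}
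Fix $c>0$.  For $j\ge1$, let $\cH_j$ be an $r_j$-uniform intersecting
hypergraph with at most $cr_j$ edges, where $r_j\to\infty$.  Suppose that
\[
  \limsup_{j\to\infty}\frac{\tau(\cH_j)}{r_j}>\frac{c}{c+1}.
\]
Then there is $\delta>0$ such that, for every $s$, some $\Gamma_\delta(\cH_j)$
has an induced subgraph that is $\delta$-expanding up to size $s$.
\end{theorem}

The closest earlier result is also due to Kahn~\cite{KahnII}, who proved
$\tau\le(c/(c+1)+o(1))r$ when all pairwise intersections have size $o(r)$.
Kahn and Kayll~\cite{KK} later obtained a rounding theorem that tolerates large
pairwise intersections when triple intersections are small.
Theorem~\ref{thm:inverse} puts no bound on either kind.  It shows, for
instance, that a hypergraph whose large intersections are confined to clusters
of bounded size can do asymptotically no better than $cr/(c+1)$.  Thus
linear-sized examples with $\tau=r$ cannot be assembled from bounded gadgets
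joined by small intersections.

The proof of Theorem~\ref{thm:main} takes two ideas from~\cite{KahnII}.  Block
designs make the edges intersect, and the edges are indexed by the edges of a
bipartite expander, so that a cover pays a penalty for mixing its two sides.
The new ingredient is the frame in which these ideas are placed.  Instead of a
large projective plane and transversal designs, we use three Kirkman triple
systems arranged in a cycle.  A cover is then described by three numbers, and a
change of basis in $\mathbb R^3$ reduces all possible covers to a single test
vector.  The expanders needed at this vector come from a first-moment
calculation of the kind introduced by Pinsker~\cite{Pinsker} and
Bassalygo~\cite{Bassalygo}.

The proof of Theorem~\ref{thm:inverse} starts by peeling off vertices of large
degree, as in~\cite{EL,Siv}.  In the absence of expansion, the remaining edges
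split into bounded clusters.  Each cluster independently chooses how it is to
be covered, and Kahn's small-codegree edge-colouring theorem combines these
choices into one cover.

\section{The Kirkman Reduction}

A \emph{parallel class} on a set $A$ is a partition of $A$ into triples.  We use
the theorem of Ray-Chaudhuri and Wilson~\cite{RW} on Kirkman triple systems: if
$|A|\equiv3\pmod 6$, then there are $(|A|-1)/2$ parallel classes on $A$ such
that every pair of points lies in exactly one of their triples.

Let $r$ be large, and let $u$ be the largest odd integer with $(5u-1)/2\le r$.
Put
\[
  t:=r-u,\qquad n:=\frac{3u-1}{2}.
\]
Then
\begin{equation}\label{eq:sizes}
  n\le t\le n+4,\qquad n\le\frac{3r}{5},\qquad \frac tu=\frac32+o(1).
\end{equation}
Take a Kirkman triple system on a set $A$ of $3u=2n+1$ points.  List its
parallel classes, repeating one of them $t-n$ extra times, and index the list by
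a set $B$ of size $t$.

Subscripts are read modulo $3$ in this section and the next.  For
$i\in\{1,2,3\}$, let
\[
  V_i:=\{(i,b,T): b\in B,\ T\text{ is a triple of the class }b\}.
\]
For $a\in A$ and $b\in B$, define two subsets of $V_i$:
\[
  S_i(a):=\{(i,b',T)\in V_i:a\in T\},\qquad
  P_i(b):=\{(i,b',T)\in V_i:b'=b\}.
\]
Each class has $u$ triples, exactly one of which contains $a$.  Hence
$|S_i(a)|=t$ and $|P_i(b)|=u$.

Given bipartite graphs $G_1,G_2,G_3$ with parts $A$ and $B$, let $\cH$ be the
hypergraph on $V_1\cup V_2\cup V_3$ with edges
\[
  S_i(a)\cup P_{i-1}(b),\qquad i\in\{1,2,3\},\quad ab\in E(G_i).
\]
It is $r$-uniform and has at most $|E(G_1)|+|E(G_2)|+|E(G_3)|$ edges.  It is
also intersecting.  Two edges arising from $G_i$ meet because
$S_i(a)\cap S_i(a')\ne\varnothing$ for all $a,a'\in A$.  An edge arising from
$G_i$ meets one arising from $G_{i+1}$ because
$S_i(a)\cap P_i(b)\ne\varnothing$ for all $a\in A$ and $b\in B$.

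We now identify a property of the graphs $G_i$ that forces $\tau(\cH)=r$.  For
$0<p,q<1$, call a bipartite graph with parts $A$ and $B$ a
\emph{$(p,q)$-expander} if all $X\subseteq A$ and $Y\subseteq B$ satisfy
\begin{equation}\label{eq:expander}
  \frac{|N(X)|}{|B|}\ge\min\left\{\frac{q}{1-p}\cdot\frac{|X|}{|A|},\,q\right\},
  \qquad
  \frac{|N(Y)|}{|A|}\ge\min\left\{\frac{p}{1-q}\cdot\frac{|Y|}{|B|},\,p\right\}.
\end{equation}
The property becomes weaker when $p$ or $q$ decreases.

\begin{lemma}\label{lem:vertex-cover}
Suppose that a vertex cover of a $(p,q)$-expander has $\alpha|A|$ vertices in
$A$ and $\beta|B|$ vertices in $B$.  Then
\[
  \max\left\{\alpha+\frac{1-p}{q}\,\beta,\ \ \frac{1-q}{p}\,\alpha+\beta\right\}\ge1.
\]
\end{lemma}

\begin{proof}
Suppose not, so that $\beta<q(1-\alpha)/(1-p)$ and $\alpha<p(1-\beta)/(1-q)$.
Let $X\subseteq A$ and $Y\subseteq B$ consist of the vertices outside the cover.
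Both $N(X)$ and $N(Y)$ lie in the cover, so~\eqref{eq:expander} forces
$\beta\ge q$ and $\alpha\ge p$.  But then
$\alpha+(1-p)\beta/q\ge p+(1-p)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $w_1,w_2,w_3$ be positive numbers with sum $1$, and put
\begin{equation}\label{eq:pq}
  p_i:=w_{i+1}+\frac tu\,w_i,\qquad q_i:=w_{i-1}+\frac ut\,w_i.
\end{equation}
If $p_i,q_i<1$ and $G_i$ is a $(p_i,q_i)$-expander for each $i$, then
$\tau(\cH)=r$.
\end{lemma}

\begin{proof}
Let $C$ be a cover of $\cH$.  Put $x_i:=|C\cap V_i|$ and $x:=(x_1,x_2,x_3)$.
A vertex of $V_i$ lies in three of the sets $S_i(a)$ and in one of the sets
$P_i(b)$.  So $C$ meets $S_i(a)$ for at most $3x_i$ points $a$, and it meets
$P_{i-1}(b)$ for at most $x_{i-1}$ classes $b$.  These points and classes form
a vertex cover of $G_i$.  Define linear forms on $\mathbb R^3$ by
\[
  L_i(x):=\frac{x_i}{u}+\frac{1-p_i}{q_i}\cdot\frac{x_{i-1}}{t},\qquad
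  L_i'(x):=\frac{1-q_i}{p_i}\cdot\frac{x_i}{u}+\frac{x_{i-1}}{t}.
\]
Since $|A|=3u$ and $|B|=t$, Lemma~\ref{lem:vertex-cover} gives
\begin{equation}\label{eq:forms}
  \max\{L_i(x),L_i'(x)\}\ge1\qquad\text{for every }i.
\end{equation}

The covers given by the edges of $\cH$ correspond to the three vectors
\[
  e_1:=(t,0,u),\qquad e_2:=(u,t,0),\qquad e_3:=(0,u,t).
\]
Their determinant is $t^3+u^3$, so we may write
$x=\mu_1e_1+\mu_2e_2+\mu_3e_3$ with real coefficients.  Adding coordinates gives
$\mu_1+\mu_2+\mu_3=|C|/r$.  Our test vector is $z:=w_1e_1+w_2e_2+w_3e_3$.
Choose $i$ to minimize $\theta:=\mu_i/w_i$.  Then
\begin{equation}\label{eq:sector}
  x=\theta z+\nu e_{i+1}+\nu' e_{i-1},
  \qquad \nu,\nu'\ge0,\qquad \theta+\nu+\nu'=\frac{|C|}{r}.
\end{equation}

The map $y\mapsto(y_i/u,\,y_{i-1}/t)$ sends $z$, $e_{i+1}$ and $e_{i-1}$ to
$(p_i,q_i)$, $(1,0)$ and $(0,1)$, respectively.  Moreover,
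$p_i+q_i=1+w_i(t/u+u/t-1)>1$.  It follows that both $L_i$ and $L_i'$ equal $1$
at $z$ and are at most $1$ at $e_{i+1}$ and at $e_{i-1}$.
By~\eqref{eq:sector}, whatever the sign of $\theta$,
\[
  \max\{L_i(x),L_i'(x)\}\le\theta+\nu+\nu'=\frac{|C|}{r}.
\]
Comparing with~\eqref{eq:forms} gives $|C|\ge r$.
\end{proof}

For Theorem~\ref{thm:main}, it now suffices to find three such expanders with
$44n+O(1)$ edges in total.  We do this in Section~3.

\section{The Expander Bound}

Write $h(x):=-x\ln x-(1-x)\ln(1-x)$, and for $p+q>1$ put
\[
  \psi(p,q):=(p+q-1)\ln(p+q-1)-p\ln p-q\ln q.
\]
Expanding the definitions gives
\begin{equation}\label{eq:psi}
  \psi(p,q)=h(p)-q\,h\!\left(\frac{1-p}{q}\right)
           =h(q)-p\,h\!\left(\frac{1-q}{p}\right).
\end{equation}

\begin{lemma}\label{lem:expanders}
Let $d\ge2$ be an integer, and let $0<p,q<1$ satisfy $p+q>1$ and
\begin{align}
  2h(p)+h(q)&<2d\,\psi(p,q),\label{eq:endpoint}\\
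  2pq&<(2d-1)(1-p)(1-q).\label{eq:convexity}
\end{align}
Then there is $\eta>0$ with the following property.  If $n$ is sufficiently
large, $|A|=2n+1$ and $n\le|B|\le n+4$, then there is a
$(p+\eta,q+\eta)$-expander with parts $A$ and $B$ and at most $2dn+O(1)$ edges.
\end{lemma}

\begin{proof}
The hypotheses remain true if $p$ and $q$ are increased slightly.  It is
therefore enough to construct a $(p',q')$-expander for arbitrary fixed
$p'\in(0,p)$ and $q'\in(0,q)$.  We take a random biregular graph on almost all
of the vertices and then attach the rest.  Condition~\eqref{eq:convexity} will
make the exponent in the union bound convex, and
condition~\eqref{eq:endpoint} will make it negative at the end of its range.

Choose $A_0\subseteq A$ and $B_0\subseteq B$ of sizes $2n$ and $n$.  Give each
vertex of $A_0$ exactly $d$ half-edges and each vertex of $B_0$ exactly $2d$.
Join the $M:=2dn$ half-edges on one side to those on the other by a uniformly
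random bijection.  Parallel edges may be merged without changing any
neighbourhood.

We treat the two sides together by letting $(U,W,\sigma,\sigma',x_0,\lambda)$
be either of
\[
  \left(A_0,\,B_0,\,2,\,1,\,1-p,\,\frac{q}{1-p}\right),\qquad
  \left(B_0,\,A_0,\,1,\,2,\,1-q,\,\frac{p}{1-q}\right).
\]
In both cases $|U|=\sigma n$, $|W|=\sigma'n$, $\lambda>1$ and $\lambda x_0<1$.

\smallskip
\noindent\emph{Claim.}
With probability $1-o(1)$, every $X\subseteq U$ with $|X|\le x_0|U|$ satisfies
$|N(X)|/|W|\ge\lambda|X|/|U|$.

\smallskip
\noindent\emph{Proof of the claim.}
Fix $1\le k\le x_0|U|$, and put $x:=k/|U|$ and
$m:=\lfloor\lambda x|W|\rfloor$.  If a set $X$ of size $k$ fails, then all of
its $xM$ half-edges are joined into some $m$-subset of $W$.  The probability
that this happens for some $X$ is at most
\[
  \pi_k:=\binom{|U|}{k}\binom{|W|}{m}\binom{mM/|W|}{xM}\bigg/\binom{M}{xM}.
\]
We use the standard estimates
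\[
  \frac{e^{Nh(j/N)}}{\sqrt{8j}}\le\binom Nj\le e^{Nh(j/N)}
  \qquad(1\le j\le N).
\]
Since $h'$ is bounded below on $(0,\lambda x_0]$, the second factor of $\pi_k$
is $O(e^{|W|h(\lambda x)})$.  Since $Nh(j/N)$ increases with $N$, the third is
at most $e^{\lambda xMh(1/\lambda)}$.  Hence
$\pi_k=O(\sqrt k\,e^{nF(x)})$, uniformly in $k$, where
\[
  F(x):=\sigma h(x)+\sigma'h(\lambda x)
        +2d\bigl(\lambda x\,h(1/\lambda)-h(x)\bigr).
\]

We have $F(0)=0$.  In both cases, \eqref{eq:psi} and~\eqref{eq:endpoint} give
\[
  F(x_0)=2h(p)+h(q)-2d\,\psi(p,q)<0.
\]
Next,
\[
  xF''(x)=\frac{2d-\sigma}{1-x}-\frac{\sigma'\lambda}{1-\lambda x},
\]
so $F''(x)>0$ exactly when
\begin{equation}\label{eq:second-derivative}
  (2d-\sigma)\,\frac{1-\lambda x}{1-x}>\sigma'\lambda.
\end{equation}
At $x=x_0$, this is equivalent to $(2d-\sigma)(1-p)(1-q)>\sigma'pq$, which
follows from~\eqref{eq:convexity} for both values of $\sigma$.  The left side
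of~\eqref{eq:second-derivative} decreases in $x$, so the inequality holds
throughout $[0,x_0]$ and $F$ is convex there.  Consequently
\[
  nF(x)\le \frac{nx}{x_0}F(x_0)=-\kappa k,
  \qquad\text{where }\kappa:=-\frac{F(x_0)}{\sigma x_0}>0.
\]
Thus $\pi_k=O(\sqrt k\,e^{-\kappa k})$, uniformly in $n$.  Finally,
\[
  F(x)=(2d-\sigma-\sigma'\lambda)\,x\ln x+O(x)\qquad(x\to0),
\]
and the coefficient of $x\ln x$ is positive by~\eqref{eq:second-derivative} at
$x=0$.  Hence $\pi_k\to0$ for each fixed $k$ as $n\to\infty$.  By dominated
convergence, $\sum_k\pi_k\to0$.
\hfill$\square$

\smallskip

Fix a graph that satisfies the claim on both sides.  Passing to a subset of
size $\lfloor x_0|U|\rfloor$ when $X$ is larger than this, we see that every
$X\subseteq U$ satisfies
\[
  |N(X)|\ge\min\left\{\frac{\lambda|W|}{|U|}\,|X|,\ \lambda x_0|W|-O(1)\right\}.
\]
Since $p'<p$ and $q'<q$, this exceeds the requirement~\eqref{eq:expander} for
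$(p',q')$ by a fixed factor greater than $1$ when $n$ is large.  At most five
vertices lie outside $A_0\cup B_0$.  So there is a constant $K$ such that the
requirement holds for every subset of $A_0$ or $B_0$, and also for every subset
of $A$ or $B$ with at least $K$ elements.

Any other set has fewer than $K$ elements and contains a vertex outside
$A_0\cup B_0$.  It needs only a bounded number of neighbours, say at most $K'$.
Join each vertex outside $A_0\cup B_0$ to $K'$ vertices on the opposite side.
This adds $O(1)$ edges and gives a $(p',q')$-expander.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take
\[
  (w_1,w_2,w_3):=(0.348,\,0.328,\,0.324).
\]
By~\eqref{eq:sizes}, the numbers in~\eqref{eq:pq} satisfy
$p_i\to w_{i+1}+3w_i/2$ and $q_i\to w_{i-1}+2w_i/3$.  These limits are the
entries $p$ and $q$ in row $i$ of the following table, except that
$\lim q_2=0.5666\ldots$ has been rounded up.  The last four columns are rounded
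to three decimal places.
\[
\begin{array}{c|ccc|cc|cc}
 i & d & p & q & 2h(p)+h(q) & 2d\,\psi(p,q) & 2pq & (2d-1)(1-p)(1-q)\\ \hline
 1 & 8 & 0.850 & 0.556 & 1.532 & 1.577 & 0.945 & 0.999\\
 2 & 7 & 0.816 & 0.567 & 1.639 & 1.681 & 0.925 & 1.036\\
 3 & 7 & 0.834 & 0.544 & 1.588 & 1.608 & 0.907 & 0.984
\end{array}
\]
Each row satisfies~\eqref{eq:endpoint} and~\eqref{eq:convexity}.  Let $G_i$ be
the graph supplied by Lemma~\ref{lem:expanders} for row $i$.  For large $r$ we
have $p_i\le p+\eta$ and $q_i\le q+\eta$, so $G_i$ is a $(p_i,q_i)$-expander.
Lemma~\ref{lem:reduction} gives $\tau(\cH)=r$, and by~\eqref{eq:sizes},
\[
  g(r)\le|E(\cH)|\le 2(8+7+7)n+O(1)\le\frac{132}{5}\,r+O(1).
\]
The finitely many remaining values of $r$ are absorbed by the error term.
\end{proof}

\begin{remark}
The symmetric choice $w_1=w_2=w_3=1/3$ leads to the single pair
$(p,q)=(5/6,5/9)$, for which $2h(p)+h(q)\approx1.588$ and
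$\psi(p,q)\approx0.111$.  Here $d=8$ works and gives the constant $28.8$, while
$d=7$ narrowly fails~\eqref{eq:endpoint}.  The unequal weights serve only to
lower two of the three degrees.
\end{remark}

\section{The Necessity of Expansion via Kahn's Theorem}

We turn to Theorem~\ref{thm:inverse}.  The tool is the following theorem of
Kahn~\cite{KahnList}, which extends that of Pippenger and Spencer~\cite{PS}.
Repeated edges are allowed and are counted in degrees and codegrees;
see~\cite[Section~2.1]{KKKMO} or~\cite[Theorem~2]{Siv}.

\begin{theorem}[Kahn]\label{thm:kahn}
Given $k\ge2$ and $\varepsilon>0$, there are $\alpha>0$ and $D_0$ with the
following property.  Let $D\ge D_0$, and suppose that a hypergraph has edges of
size at most $k$, degrees at most $D$, and pair codegrees at most $\alpha D$.
Then its edges can be partitioned into at most $(1+\varepsilon)D$ matchings.
\end{theorem}

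We need it in the form of a known rounding statement for fractional covers
(see~\cite{KK}), whose derivation we include.

\begin{corollary}\label{cor:rounding}
For every $k\ge2$ there is $\alpha>0$ with the following property.  Let $\cQ$ be
a hypergraph whose edges have size at most $k$ and carry nonnegative rational
weights with sum $W$.  Suppose that the edges through each vertex have total
weight at least $1$, and that those through each pair have total weight at most
$\alpha$.  Then the vertices of $\cQ$ can be covered by at most $(1+1/k)W$
edges.
\end{corollary}

\begin{proof}
Take $\alpha$ and $D_0$ from Theorem~\ref{thm:kahn} with $\varepsilon=k^{-2}$.
Choose an integer $D\ge D_0$ that clears all denominators, and replace an edge
of weight $y$ by $Dy$ copies.  Remove vertices from copies until every degree is
exactly $D$, and discard any empty copies.  What remains splits into $N$
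matchings, where $D\le N\le(1+k^{-2})D$.

A uniformly random one of these matchings has at most $W$ edges on average, and
misses each vertex with probability $1-D/N\le k^{-2}$.  There are at most $kW$
vertices.  Adding one edge for each missed vertex therefore gives a cover of
expected size at most $W+W/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Suppose that the conclusion fails.  Then for each $\delta>0$ there is
$s(\delta)$ such that no $\Gamma_\delta(\cH_j)$ has an induced subgraph that is
$\delta$-expanding up to size $s(\delta)$.  Fix an integer $k\ge2$, which will
tend to infinity at the end, and take $\alpha$ from
Corollary~\ref{cor:rounding}.  Put $\delta_1:=1/k$.  Given $\delta_i$, put
$s_i:=s(\delta_i)$ and $\gamma_i:=2^{-s_i}/k$, and choose
$0<\delta_{i+1}<\delta_i$ so small that
\begin{equation}\label{eq:scales}
  k\gamma_i^{-k}\delta_{i+1}\le\alpha,\qquad
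  k^3s_i\gamma_i^{-2k}\delta_{i+1}\le k^{-4}.
\end{equation}
Write $\cH=\cH_j$ and $r=r_j$.

\smallskip
\noindent\emph{Forming clusters.}
As long as some vertex lies in more than $k$ surviving edges, put it into the
cover and delete those edges.  This uses at most $cr/k$ vertices and leaves a
hypergraph $\cJ_0$ of maximum degree at most $k$.

The sum of $|E\cap F|$ over all pairs of distinct edges of $\cJ_0$ is at most
$kcr^2$.  So for some $i\le k^4$, the pairs with
$\delta_{i+1}r\le|E\cap F|<\delta_ir$ contribute at most $cr^2/k^3$ to this sum.
Call a vertex \emph{bad} if it lies in $E\cap F$ for such a pair, and
\emph{good} otherwise.  There are at most $cr^2/k^3$ bad vertices.  From now on
write $\delta,\delta',s,\gamma$ for $\delta_i,\delta_{i+1},s_i,\gamma_i$.

The subgraph of $\Gamma_\delta(\cH)$ induced by $E(\cJ_0)$ has maximum degree at
most $k/\delta\le\delta^{-2}$.  Each of its nonempty induced subgraphs therefore
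contains a nonempty set $K$ with $|K|\le s$ and fewer than $\delta|K|$
neighbours outside $K$.  Repeatedly choose such a set in what remains, declare
it a \emph{cluster}, and remove it together with its remaining neighbours.  At
most $\delta cr\le cr/k$ edges of $\cJ_0$ end up in no cluster, and we cover
them with one vertex each.

Let $\cJ$ consist of the $m\le cr$ edges in clusters.  Then
\begin{equation}\label{eq:to-clusters}
  \tau(\cH)\le\tau(\cJ)+\frac{2cr}{k}.
\end{equation}
Edges in different clusters meet in fewer than $\delta r$ vertices.  By the
definition of a good vertex,
\begin{equation}\label{eq:small-codegree}
  |E\cap F|<\delta'r
  \quad\text{if $E$ and $F$ lie in different clusters and share a good vertex.}
\end{equation}

\smallskip
\noindent\emph{Covering each cluster.}
For a vertex $v$ of $\cJ$, put
\[
  \cB_v:=\{E\in E(\cJ):v\in E\},\qquad z_v:=\frac{|\cB_v|}{m+r}.
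\]
Then $z_v\le k/r$ and
\begin{equation}\label{eq:total-weight}
  \sum_vz_v=\frac{mr}{m+r}\le\frac{c}{c+1}\,r.
\end{equation}
A \emph{piece} of a cluster $K$ is a nonempty set of the form $\cB_v\cap K$.
For such a piece $P$, let
\[
  V(P):=\{v:\cB_v\cap K=P\},\qquad z(P):=\sum_{v\in V(P)}z_v.
\]

Independently for each cluster $K$, select a random family of its pieces as
follows.  For each edge $F\in E(\cJ)\setminus K$, with probability $1/(m+r)$
select all the nonempty sets $\cB_v\cap K$ with $v\in F$.  With probability
$r/(m+r)$, instead let each $E\in K$ pick a uniformly random vertex $v\in E$,
and select the resulting pieces $\cB_v\cap K$.  With the remaining probability
$|K|/(m+r)$, select nothing and call $K$ \emph{skipped}.

Unless $K$ is skipped, the selected pieces have union $K$; in the first case
this is because $\cJ$ is intersecting.  The expected number of edges in skipped
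clusters is $\sum_K|K|^2/(m+r)\le s$.  Let $X$ be the set of all selected
pieces, and let $x_P$ be the probability that $P\in X$.  A union bound gives
\begin{equation}\label{eq:marginal}
  x_P\le\frac{1}{m+r}\sum_{v\in V(P)}\bigl(|\cB_v|-|P|\bigr)
        +\frac{r}{m+r}\cdot\frac{|P|\,|V(P)|}{r}=z(P).
\end{equation}
Each vertex lies in at most $k$ of the sets $V(P)$, so $\sum_Px_P\le kr$.

\smallskip
\noindent\emph{Combining the pieces.}
Call $P$ \emph{heavy} if $x_P\ge\gamma$, and \emph{light} otherwise.  The
expected number of light pieces in $X$ is at most $\gamma2^sm\le cr/k$.  For a
good vertex $v$, let $\Pi(v)$ be the set of heavy pieces $P$ with $v\in V(P)$,
and put
\[
  y_v:=z_v\prod_{P\in\Pi(v)}\frac{\mathbf 1_{P\in X}}{x_P}.
\]
The members of $\Pi(v)$ belong to different clusters.  Hence $\EE y_v=z_v$, and
$0\le y_v\le k\gamma^{-k}/r$.  For a heavy piece $P$, let $y(P)$ and $z'(P)$ be
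the sums of $y_v$ and of $z_v$ over the good vertices $v\in V(P)$.  For a light
piece, put $y(P):=0$.

Fix a heavy piece $P$ of a cluster $K$ and an edge $E\in P$, and condition on
$P\in X$.  Then $y(P)$ has mean $z'(P)/x_P$.  Each of its at most $r$ terms
$y_v$ depends only on the clusters other than $K$ that meet $\cB_v$, and these
contain at most $ks$ edges.  If $y_{v'}$ depends on one of the same clusters,
then $v'\in E\cap F$ for one of these edges $F$.
By~\eqref{eq:small-codegree}, there are at most $ks\delta'r$ such good vertices
$v'$.  By~\eqref{eq:scales}, the conditional variance of $y(P)$ is therefore at
most
\[
  r\cdot ks\delta'r\cdot\left(\frac{k\gamma^{-k}}{r}\right)^2\le k^{-4}.
\]
Removing the conditioning and using~\eqref{eq:marginal}, we obtain
\[
  \EE\bigl[\mathbf 1_{P\in X}(1-y(P))_+\bigr]
  \le\bigl(x_P-z'(P)\bigr)_++\frac{x_P}{k^2}
  \le z(P)-z'(P)+\frac{x_P}{k^2}.
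\]
The differences $z(P)-z'(P)$ add up to at most
$k\sum_{v\text{ bad}}z_v\le cr/k$.  Summing over the heavy pieces and adding the
light ones gives
\begin{equation}\label{eq:deficiency}
  \EE\sum_{P\in X}(1-y(P))_+\le\frac{(2c+1)r}{k}.
\end{equation}

Now define a weighted hypergraph $\cQ$ with vertex set $X$.  For each good $v$
with $y_v>0$ and $\Pi(v)\ne\varnothing$, include the edge $\Pi(v)\subseteq X$
with weight $y_v$.  For each $P\in X$, include the singleton $\{P\}$ with weight
$(1-y(P))_+$.  All weights are rational, and the edges through each vertex have
total weight at least $1$.  Two pieces in a common edge belong to different
clusters.  By~\eqref{eq:small-codegree} and~\eqref{eq:scales}, the edges
through them have total weight at most
$\delta'r\cdot k\gamma^{-k}/r\le\alpha$.  Thus Corollary~\ref{cor:rounding}
applies to $\cQ$ for every outcome of the selection.

A cover of $X$ by edges of $\cQ$ yields a set of at most as many vertices of
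$\cJ$: take $v$ for the edge $\Pi(v)$, and any member of $V(P)$ for the
singleton $\{P\}$.  These vertices cover every edge of $\cJ$ outside the skipped
clusters.  We cover the edges in skipped clusters with one vertex each.  Taking
expectations and using~\eqref{eq:to-clusters}, \eqref{eq:total-weight}
and~\eqref{eq:deficiency}, we get
\[
  \tau(\cH)\le
  \left(1+\frac1k\right)\left(\frac{c}{c+1}+\frac{2c+1}{k}\right)r
  +\frac{2cr}{k}+\max_{i\le k^4}s_i.
\]
The last term does not depend on $j$.  Divide by $r$, let $j\to\infty$, and then
let $k\to\infty$.  This gives $\limsup_j\tau(\cH_j)/r_j\le c/(c+1)$, contrary to
the hypothesis.
\end{proof}

\end{document}
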